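# A short proof of Takagi's theorem on the key varieties $\Upsilon^{14}$ and $\Pi^{15}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takagi's key varieties $\Upsilon^{14}$ and $\Pi^{15}$ are factorial, Gorenstein and terminal, have $9\times16$ resolutions, and are cones over $\mathbb P^2\times\mathbb P^2$-fibrations. We give one proof for both varieties, starting from their equations and using no computer algebra.

## 1. Introduction

We work over $\mathbb C$. Let $\Sigma$ be one of the schemes $\Upsilon=\Upsilon^{14}_{\mathbb A}$ and $\Pi=\Pi^{15}_{\mathbb A}$ of [T2], and put $n=14$ or $n=15$ accordingly. It is defined in $\mathbb A^9\times B$, where $B=\mathbb A^{n-5}$, by nine equations that are quadratic forms in the nine *fibre coordinates*. We recall them in §2. Let $R$ be the coordinate ring of $\Sigma$, let $X\subset\mathbb P^8\times B$ be defined by the same equations, and let $\rho\colon X\to B$ be the projection. We identify $B$ with $\{0\}\times B\subset\Sigma$.

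**Theorem** ([T2, Theorem 1.1]).

1. $\mathrm{GL}_2\times \mathrm{GL}_2$ acts on $\Upsilon$, and $\mathrm{GL}_2$ acts on $\Pi$, by the formulas of §2.
2. A general fibre of $\rho$ is isomorphic to $\mathbb P^2\times\mathbb P^2$.
3. $\Sigma$ is an irreducible normal variety of dimension $n$ with Gorenstein terminal singularities, and $R$ is a UFD.
4. The ideal of $\Sigma$ has $9$ minimal generators with $16$ minimal relations. The Betti numbers of $R$ are $1,9,16,9,1$.

### Previous proofs

The theorem is due to Takagi and, in part, to Taylor. The proofs known to me go as follows.

- For $\Upsilon$, integrality, the Gorenstein property and the resolution come from Taylor's thesis [Tay].
- For $\Pi$, integrality and the Gorenstein property were first proved in [T1] by type II unprojection, following [P] and [Tay]. In [T2] they rest on a free resolution computed with *Singular*.
- In [T2] the singularities are determined chart by chart. Factoriality is deduced from the normality of a boundary divisor and, for $\Pi$, a theorem of Grothendieck.
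- The general fibre is identified in [T2] by comparison with a third variety $\mathscr H^{13}_{\mathbb A}$, after base changes of degrees $2$ and $6$.

The recent paper [T3] relies on [T2] for the basic properties of $\Pi$.

### What is new

The statement is unchanged. The new proof has four simplifications.

- The hyperplane section $\Pi\cap\{t_2=0\}$ is, like $\Upsilon$, an ordinary unprojection of a $5\times5$ Pfaffian variety. One short depth argument therefore shows that both rings are Cohen–Macaulay domains.
- The singularities of $X$ and the factoriality of $R$ are read off from terms of order at most two at nine coordinate points, five for $\Upsilon$ and four for $\Pi$.
- The Gorenstein property and the Betti numbers then follow formally. No resolution is computed.
- The general fibre is determined by a single fibre, so $\mathscr H^{13}_{\mathbb A}$ is not needed.

No result of [T1], [T2] or [Tay] is used. I keep two of Takagi's ideas: using Nagata's criterion, and blowing up $B$ in the last step.

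### Standard facts

We write CM for Cohen–Macaulay. The *Pfaffians* of a skew $5\times5$ matrix are its five principal $4\times4$ Pfaffians. Besides textbook material, we use the following.

**(A)** [BE, Theorem 2.1] In a regular local ring, if the Pfaffians of a skew $5\times5$ matrix generate a proper ideal of height at least $3$, then this ideal is Gorenstein of height $3$. Conversely, every Gorenstein ideal of height $3$ with five minimal generators arises in this way, from a matrix with entries in the maximal ideal.

**(B)** The cone $C\subset\mathbb A^{10}$ over $\mathrm{Gr}(2,5)$ is defined by the Pfaffians of the generic skew matrix. It has dimension $7$ and a factorial coordinate ring, so each Plücker coordinate is a prime element. It is terminal, since blowing up the vertex resolves it with discrepancy $4$.

**(C)** (Nagata; [M, Theorem 20.2]) If $\delta$ is a prime element of a Noetherian domain $R$ and $R[1/\delta]$ is a UFD, then $R$ is a UFD.

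**(D)** (Murthy; [BH, Corollary 3.3.19]) A factorial CM quotient of a polynomial ring is Gorenstein.

## 2. Equations and symmetries

Vectors are columns with two components. Put $[v,w]=v_1w_2-v_2w_1$, and let $N^*$ denote the adjugate of a $2\times2$ matrix $N$. For scalars $k,m$, consider the five expressions
$$\mathrm{Pf}(v,w,k,N,m)=(\,kw-Nv,\ \ mv+N^*w,\ \ \det N+km\,).$$
Up to sign, they are the Pfaffians of the skew matrix whose rows above the diagonal are
$$(v_1,v_2,w_1,w_2;\ \ -k,-N_{12},-N_{22};\ \ N_{11},N_{21};\ \ m).\tag{1}$$

### 2.1. The scheme $\Upsilon$

The fibre coordinates are two vectors $x,y$ and scalars $p_1,\dots,p_4,u$. The base coordinates are $z,s_1,\dots,s_4,t_1,\dots,t_4$. Put
$$S=\begin{pmatrix}s_3&s_4\\-s_2&-s_3\end{pmatrix},\qquad T=\begin{pmatrix}t_3&t_4\\-t_2&-t_3\end{pmatrix},\qquad K=t_1S-s_1T,\qquad L=\tfrac12(TS-ST),$$
$$N=p_2S-p_4T-p_3I,\qquad m=p_2s_1-p_4t_1-zp_1.$$
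The equations of $\Upsilon$ are
$$(E_1,\dots,E_5)=\mathrm{Pf}(x,y,p_1,N,m),\qquad G_i=up_i-g_i\quad(1\le i\le4),$$
where
$$\begin{aligned}
g_1&=[Kx,x]+2[Lx,y], & g_2&=t_1[y,x]+[Ty,y]-z[Tx,x],\\
g_3&=-[Kx,y]-[Ly,y]-z[Lx,x],\quad & g_4&=s_1[y,x]+[Sy,y]-z[Sx,x].
\end{aligned}$$

To expand these, put $d_{ij}=t_is_j-t_js_i$. We have
$$[Sv,w]=s_2v_1w_1+s_3(v_1w_2+v_2w_1)+s_4v_2w_2.$$
The corresponding coefficients for $T,K,L$ are $(t_2,t_3,t_4)$, $(d_{12},d_{13},d_{14})$ and $(d_{23},\frac12d_{24},d_{34})$. Thus our equations are, up to sign, those of [T2, Corollary 2.11 and Definition 3.1], and (1) is the matrix called $M$ there.

Let $\Gamma=\mathrm{GL}_2\times\mathrm{GL}_2$. Its two factors act by the following commuting rules, which fix the coordinates not mentioned:
$$\begin{aligned}
g&:\quad x\mapsto gx,\quad y\mapsto gy,\quad S\mapsto gSg^{-1},\quad T\mapsto gTg^{-1},\quad p_i\mapsto(\det g)p_i;\\
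h&:\quad (t_i,s_i)\mapsto h(t_i,s_i),\quad (p_2,p_4)\mapsto h(p_2,p_4),\quad (p_1,p_3)\mapsto(\det h)(p_1,p_3).
\end{aligned}$$
With $\chi=\det g\det h$, we have $N\mapsto\chi gNg^{-1}$ and $m\mapsto\chi m$. Hence $(E_1,E_2)$ and $(E_3,E_4)$ transform by $\chi g$, and $E_5$ by $\chi^2$. Likewise $G_1$ and $G_3$ transform by $\chi$, and $(G_2,G_4)$ by $(\det g)h$. So $\Gamma$ acts on $\Upsilon$.

For $\Upsilon$ we put $\delta=p_1$.

### 2.2. The scheme $\Pi$

We rename the coordinates of [T2, Definition 5.1] as follows:
$$x=(p_2,p_4),\quad y=(p_1,p_3),\quad u=(u_1,u_2),\quad a=(t_{124},-t_{123}),\quad b=(t_{126},-t_{125}),$$
$$(c_0,c_1,c_2,c_3)=(t_{135},t_{136},t_{245},t_{246}).$$
The fibre coordinates are $x,y,u,s_1,s_2,s_3$. The base coordinates are $a,b,c_0,\dots,c_3,t_1,t_2$.

Let $c$ be the symmetric trilinear form with
$$c(v,v,v)=c_0v_1^3+3c_1v_1^2v_2+3c_2v_1v_2^2+c_3v_2^3.$$
Define a commutative product of vectors by $[v\circ v',v'']=c(v,v',v'')$. Let $H$ be the symmetric bilinear form for which $-H(v,v)$ is the determinant of the traceless map $v'\mapsto v\circ v'$. Explicitly, $H(v,v)=H_0v_1^2+H_1v_1v_2+H_2v_2^2$, with
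$$H_0=c_1^2-c_0c_2,\qquad H_1=c_1c_2-c_0c_3,\qquad H_2=c_2^2-c_1c_3.$$
Put
$$\delta=[y,x],\qquad w=u+t_1x,\qquad m=t_1s_2+[a,y]-[b,u],\qquad Nv=s_3v+u\circ v+[v,x]a.$$
Then
$$N^*v=s_3v-u\circ v+[a,v]x,\qquad \det N=s_3^2+s_3[a,x]-H(u,u)-c(a,x,u).$$
The equations of $\Pi$ are
$$\begin{aligned}
(F_1,F_2)&=s_1u-s_2y-s_3x-\delta b-y\circ y-x\circ w,\\
(F_3,F_4)&=s_2w-Ny-t_2(s_1x+x\circ x),\\
(F_5,F_6)&=my+N^*w-t_2\big(s_1y+(s_2+[b,x])x-x\circ y\big),\\
F_7&=s_1(s_3+[a,x])-s_2(s_2+[b,x])+H(y,y)-H(x,u+w)-c(a,x,x)+c(b,x,y),\\
F_8&=s_1(t_1s_2+[a,y]-t_2s_1)+s_2(s_3-[b,y])-2H(y,w)+t_2H(x,x)-c(a,x,y)+c(b,y,y),\\
F_9&=\det N+s_2m-t_2\big(s_1s_2+2H(x,y)+c(b,x,x)\big).
\end{aligned}$$
Here $F_1,\dots,F_8$ are the polynomials of [T2, Proposition 4.9], with their terms regrouped. The ninth polynomial there is
$$s_3^2+t_1s_2^2-t_2s_1s_2+[a,u]s_1-[b,u]s_2-H(u,u)-2t_2H(x,y)+c(a,y,y)+c(t_1a-t_2b,x,x)-[a,b]\delta.$$
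This equals $F_9+[a,(F_1,F_2)]$, so the ideal is the same.

Let $\Gamma=\mathrm{GL}_2$. An element $g$ acts on $x,y,u,a,b$ as on vectors, fixes $t_1,t_2$, and sends
$$s_i\mapsto(\det g)s_i,\qquad c\mapsto(\det g)^2\,c(g^{-1}\cdot,g^{-1}\cdot,g^{-1}\cdot).$$
Term by term, the three vector equations transform by $(\det g)g$ and the three scalar equations by $(\det g)^2$. This completes the proof of **part 1**.

### 2.3. A grading

The equations are homogeneous for the following positive weights. In both cases $x_1,x_2,y_1,y_2$ have weights $1,2,3,4$.

- For $\Upsilon$, the coordinates $p_2,p_4,u,p_1,p_3$ have weights $5,6,7,9,11$, and $z,s_i,t_i$ have weights $4,\,9-i,\,8-i$.
- For $\Pi$, the coordinates $u_1,u_2,s_1,s_2,s_3$ have weights $5,6,7,9,11$, and $t_1,t_2,b_1,b_2,a_1,a_2,c_i$ have weights $4,6,7,8,9,10,\,7-i$.

The fibre coordinates have distinct weights, and $x_1$ has the smallest. In both cases $\delta$ is homogeneous and $\Gamma$-semi-invariant.

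## 3. One chart and one fibre

**Lemma 1.** *The ring $R[1/\delta]$ is obtained by inverting $\delta$ in a polynomial ring in $n$ of the coordinates. The omitted coordinates are $y_1,y_2,z,u$ for $\Upsilon$, and $a_1,a_2,b_1,b_2$ for $\Pi$.*

*Proof.* On $\{\delta\ne0\}$, the equations $E_1,E_2,E_5,G_1$, respectively $F_1,\dots,F_4$, solve for the four listed coordinates. They define a smooth irreducible $\Gamma$-stable variety $U$. It suffices to show that the other five equations vanish at a general point of $U$. We may first move this point by $\Gamma$.

*The case $\Upsilon$.* We have $p_1(E_3,E_4)=N^*(E_1,E_2)+E_5x$, so $E_3$ and $E_4$ vanish. Move the point so that $x=(1,0)$, $p_1=p_2=1$ and $p_4=0$. Then
$$p_3=s_3-y_1,\qquad y_2=-s_2,\qquad z=y_1^2-2s_3y_1+s_1+s_2s_4,\qquad u=g_1=d_{12}+2y_1d_{23}-s_2d_{24}.$$
Substituting gives
$$\begin{aligned}
g_2&=t_1s_2+t_2(y_1^2-z)-2t_3s_2y_1+t_4s_2^2=u,\\
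g_4&=s_1s_2+s_2(y_1^2-z)-2s_3s_2y_1+s_4s_2^2=0,\\
up_3-g_3&=(s_1d_{23}-s_2d_{13}+s_3d_{12})+s_2(s_2d_{34}-s_3d_{24}+s_4d_{23})=0.
\end{aligned}$$
The last two brackets are determinants with a repeated row. Thus $G_2=G_3=G_4=0$.

*The case $\Pi$.* Move the point so that $y=(1,0)$ and $x=(0,1)$. Put
$$\kappa=c_0u_1+c_1u_2,\qquad\lambda=c_1u_1+c_2u_2,\qquad\mu=c_2u_1+c_3u_2.$$
Now $w_2=u_2+t_1$ and $m=t_1s_2-a_2-[b,u]$, and the equations read
$$\begin{aligned}
F_1&=u_1s_1-s_2-b_1-c_1-\mu-c_3t_1,\\
F_2&=u_2s_1-s_3-b_2+c_0+\lambda+c_2t_1,\\
F_3&=u_1s_2-s_3-a_1-\lambda-c_3t_2,\\
F_4&=w_2s_2-a_2+\kappa+t_2(c_2-s_1),\\
F_5&=m+u_1(s_3-\lambda)-w_2\mu+t_2(c_2-s_1),\\
F_6&=w_2(s_3+a_1+\lambda)+u_1(\kappa-a_2)-t_2(s_2+b_1+c_1),\\
F_7&=s_1(s_3+a_1)-s_2(s_2+b_1)+H_0-H_1u_1-H_2(u_2+w_2)-c_2a_1-c_3a_2+c_1b_1+c_2b_2,\\
F_8&=s_1(t_1s_2-a_2-t_2s_1)+s_2(s_3+b_2)-2H_0u_1-H_1w_2+H_2t_2-c_1a_1-c_2a_2+c_0b_1+c_1b_2,\\
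F_9&=(s_3+a_1+\lambda)(s_3-\lambda)+\mu(\kappa-a_2)+s_2m-t_2(s_1s_2+H_1+c_2b_1+c_3b_2).
\end{aligned}$$
Multiplying out gives the five identities we need:
$$\begin{aligned}
F_5&=u_2F_1-u_1F_2+F_4,\\
F_6&=t_2F_1-w_2F_3+u_1F_4,\\
F_7&=(s_2-c_1)F_1-c_2F_2+(c_2-s_1)F_3+c_3F_4,\\
F_8&=-c_0F_1-(s_2+c_1)F_2+c_1F_3+(s_1+c_2)F_4,\\
F_9&=t_2(c_2F_1+c_3F_2)+(\lambda-s_3)F_3+\mu F_4+s_2F_5.\qquad\square
\end{aligned}$$

**Lemma 2.** *Over some point of $B$, the nine equations generate the ideal of a Segre variety $\mathbb P^2\times\mathbb P^2\subset\mathbb P^8$.*

*Proof.* For $\Upsilon$, take $z=s_2=t_4=1$ and the other base coordinates zero. Then
$$N=-\begin{pmatrix}p_3&p_4\\p_2&p_3\end{pmatrix},\qquad m=-p_1,$$
$$(g_1,g_2,g_3,g_4)=(-x_1y_2-x_2y_1,\ \ y_2^2-x_2^2,\ \ x_1x_2+y_1y_2,\ \ y_1^2-x_1^2).$$
Up to sign, $E_1\pm E_3$, $E_2\pm E_4$, $E_5$, $G_3\pm G_1$, $G_2$, $G_4$ are the $2\times2$ minors of
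$$\begin{pmatrix}u&y_1-x_1&y_2+x_2\\y_2-x_2&p_3+p_1&p_2\\y_1+x_1&p_4&p_3-p_1\end{pmatrix}.$$

For $\Pi$, take $t_2=c_3=1$, $c_0=-1$ and the other base coordinates zero. Then $v\circ v'=(v_2v_2',v_1v_1')$ and $H(v,v)=v_1v_2$. Let $\zeta_1,\zeta_2,\zeta_3$ be the cube roots of unity, and use the coordinates
$$\sigma_i=s_3+\zeta_is_2+\zeta_i^2s_1,\qquad(\alpha_i,\beta_i)=u-\zeta_iy-\zeta_i^2x.$$
For $\{i,j,k\}=\{1,2,3\}$ and any $q(\zeta)=q_0+q_1\zeta+q_2\zeta^2$, we have
$$q(\zeta_j)q(\zeta_k)=(q_0^2-q_1q_2)+\zeta_i(q_2^2-q_0q_1)+\zeta_i^2(q_1^2-q_0q_2).$$
Hence
$$\begin{aligned}
(F_5,F_6)+\zeta_i(F_3,F_4)+\zeta_i^2(F_1,F_2)&=(\sigma_i\alpha_i-\beta_j\beta_k,\ \sigma_i\beta_i-\alpha_j\alpha_k),\\
F_9-\zeta_iF_8-\zeta_i^2F_7&=\sigma_j\sigma_k-\alpha_i\beta_i.
\end{aligned}$$
Up to sign, these are the $2\times2$ minors of
$$\begin{pmatrix}\sigma_1&\alpha_3&\beta_2\\\beta_3&\sigma_2&\alpha_1\\\alpha_2&\beta_1&\sigma_3\end{pmatrix}.\qquad\square$$

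## 4. The ring $R$ is a Cohen–Macaulay domain

We need only the following elementary form of Kustin–Miller unprojection (compare [KM], [PR]).

**Lemma 3.** *Let $A$ be a finitely generated CM domain of dimension $r$. Let $\mathfrak p=(f_1,\dots,f_4)$ be a prime ideal such that $A/\mathfrak p$ is CM of dimension $r-1$. Suppose that $\xi\in\operatorname{Frac}A$ and that the elements $h_i=\xi f_i$ lie in $A$, but not all in $\mathfrak p$. Then*
$$A'=A[\tau]/(\tau f_1-h_1,\dots,\tau f_4-h_4)$$
*is a CM domain of dimension $r$.*

*Proof.* By the depth lemma, $\mathfrak p$ is a maximal CM $A$-module. The exact sequence
$$0\longrightarrow\mathfrak pA[\tau]\xrightarrow{\ \tau-\xi\ }A[\tau]\longrightarrow A'\longrightarrow0$$
shows that $A'$ has depth at least $r$ at every maximal ideal. Also $\dim A'\le r$, so $A'$ is CM of pure dimension $r$.

The map $\operatorname{Spec}A'\to\operatorname{Spec}A$ is an isomorphism over the complement of $V(\mathfrak p)$. The ring $A'/\mathfrak pA'=(A/(\mathfrak p,h_1,\dots,h_4))[\tau]$ has dimension less than $r$. Thus $\operatorname{Spec}A'$ is irreducible and generically reduced. Being CM, it is integral. $\square$

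**Proposition 4.** *$R$ is a CM domain of dimension $n$.*

*Proof.* Let $\Sigma_0$ be $\Upsilon$ or $\Pi\cap\{t_2=0\}$. Its equations are five Pfaffians and four equations $\tau f_i-h_i$. Here $\tau$ is one coordinate, and the Pfaffians and the $f_i,h_i$ involve only the other $17$ coordinates:

| $\Sigma_0$ | Pfaffians | $\tau$ | $\tau f_i-h_i$ | $f_1,f_2,f_3,f_4$ |
|---|---|---|---|---|
| $\Upsilon$ | $\mathrm{Pf}(x,y,p_1,N,m)$ | $u$ | $G_2,G_4,G_1,G_3$ | $p_2,\ p_4,\ p_1,\ p_3$ |
| $\Pi\cap\{t_2=0\}$ | $\mathrm{Pf}(y,w,s_2,N,m)$ | $s_1$ | $F_1,F_2,F_7,F_8$ | $u_1,\ u_2,\ s_3+[a,x],\ t_1s_2+[a,y]$ |

Let $Y=\operatorname{Spec}A\subset\mathbb A^{17}$ be the $\Gamma$-stable scheme defined by the Pfaffians.

*Step 1: $Y$ is integral and CM of dimension $14$.* On $\{f_1\ne0\}$, the ten matrix entries can be taken as coordinates. For $\Upsilon$, the matrix $N$ replaces $p_3,s_2,s_3,s_4$, and $m$ replaces $s_1$. For $\Pi$, the vector $w$ replaces $u$, the matrix $N$ replaces $s_3,c_0,c_1,c_2$, and $m$ replaces $b_2$. So $Y\cap\{f_1\ne0\}$ is a nonempty open subset of $C\times\mathbb A^7$. By symmetry, so is $Y\cap\{f_2\neq0\}$.

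On $\{f_1=f_2=0\}=\mathbb A^{15}$, the first two Pfaffians become
$$p_1y_i+p_3x_i,\qquad\text{respectively}\qquad t_1s_2x_i-s_3y_i-\delta a_i\qquad(i=1,2).$$
These are two nonproportional irreducible polynomials, so $\dim Y\cap\{f_1=f_2=0\}\le13$. By (A), $Y$ is CM of pure dimension $14$.

Since $\Gamma$ is connected, it preserves each component of $Y$. A component contained in $\{f_1=0\}$ would therefore lie in $\{f_1=f_2=0\}$, which is impossible. Hence $Y$ is integral.

*Step 2: Lemma 3 applies.* The Pfaffians lie in $(f_1,\dots,f_4)$. For $\Upsilon$ this is clear. For $\Pi$, the identity $\delta a=[a,x]y-[a,y]x$ shows that modulo $u_1,u_2$ they are
$$f_4x-f_3y,\qquad f_4y+t_1f_3x,\qquad s_3f_3+s_2f_4.$$
The scheme $V(f_1,\dots,f_4)$ is $\mathbb A^{13}$, respectively an integral quadric in $\mathbb A^{14}$. So it is integral and CM of dimension $13$. The function $h_1$ does not vanish identically on it: take $y_1=t_2=1$, respectively $y_1=c_1=1$, and all other coordinates zero.

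By Lemma 1, $\Sigma_0\cap\{\delta f_1\ne0\}$ has dimension $14$. It projects injectively to $Y$, so its image is dense. Therefore $f_1h_i=f_ih_1$ in $A$. Lemma 3, with $\xi=h_1/f_1$, shows that $\Sigma_0$ is integral and CM of dimension $14$. This settles the case of $\Upsilon$.

*Step 3: from $\Sigma_0$ to $\Pi$.* Let $\mathfrak q=\ker(R\to R[1/\delta])$. By Lemma 1, this is a homogeneous prime with $\dim R/\mathfrak q=15$ and $t_2\notin\mathfrak q$. So $R/(\mathfrak q,t_2)$ is a $14$-dimensional quotient of the $14$-dimensional domain $R/(t_2)$. It follows that $\mathfrak q\subset t_2R$, and hence $\mathfrak q=t_2\mathfrak q$. As $t_2$ has positive weight, $\mathfrak q=0$. Thus $R$ is a positively graded domain, and it is CM because $R/(t_2)$ is. $\square$

In particular, $X$ is integral and CM of dimension $n-1$, because $\Sigma\setminus B\to X$ is a $\mathbb C^*$-bundle.

## 5. The coordinate points

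For a fibre coordinate $v$, let $P_v\in\mathbb P^8\times B$ be the point where $v=1$ and all other fibre and base coordinates vanish. The points $P_{p_3}$ for $\Upsilon$, and $P_{s_2},P_{s_3}$ for $\Pi$, do not lie on $X$. Up to $\Gamma$, the remaining ones are
$$P_{x_1},P_{p_2},P_{y_1},P_{p_1},P_u\quad\text{for }\Upsilon,\qquad\qquad P_{x_1},P_{y_1},P_{u_1},P_{s_1}\quad\text{for }\Pi.\tag{2}$$

Let $\mathbb C^*$ act on $X$ with the weights of §2.3. Call a subset *stable* if it is preserved by $\Gamma$ and by this action. Both groups are connected, so the components of a stable closed set are stable.

We use the familiar method of passing to limits (compare [BB]). As $\varepsilon\to0$, the point $\varepsilon\cdot P$ tends to $P_v$, where $v$ is the fibre coordinate of least weight that is nonzero at $P$. Consequently:

> $(*)$ Every nonempty stable closed subset of $X$ contains a point of the list (2). If it is not contained in $\{x_1=x_2=0\}$, then it contains $P_{x_1}$.

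**Lemma 5.** *At $P_{x_1}$, and at $P_{p_2}$ for $\Upsilon$, the tangent cone of $X$ is $C\times\mathbb A^{n-8}$. At the other points of (2), $X$ is smooth. Moreover:*

*(a) at $P_{x_1}$, the initial form of $\delta$ is a Plücker coordinate;*

*(b) at every other point of (2), the equations $x_1=x_2=0$ cut out codimension $2$ in the tangent cone.*

*Proof.* At $P_v$ we work in the affine chart $v=1$, in which $X$ has codimension $4$. At six of the points, four equations have independent linear parts:

| | point | equations | linear parts |
|---|---|---|---|
| $\Upsilon$ | $P_{y_1}$ | $E_1,E_3,G_2,G_4$ | $p_1,\ -p_3,\ -t_2,\ -s_2$ |
| $\Upsilon$ | $P_{p_1}$ | $E_1,E_2,E_5,G_1$ | $y_1,\ y_2,\ -z,\ u$ |
| $\Upsilon$ | $P_u$ | $G_1,G_2,G_3,G_4$ | $p_1,\ p_2,\ p_3,\ p_4$ |
| $\Pi$ | $P_{y_1}$ | $F_1,F_2,F_3,F_5$ | $-s_2-c_1,\ c_0,\ -s_3,\ -a_2$ |
| $\Pi$ | $P_{u_1}$ | $F_1,F_3,F_5,F_6$ | $s_1,\ s_2,\ s_3-c_1,\ c_0$ |
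| $\Pi$ | $P_{s_1}$ | $F_1,F_2,F_7,F_8$ | $u_1,\ u_2,\ s_3,\ -t_2$ |

So these points are smooth. Statement (b) holds there because $x_1,x_2$ do not occur in the last column.

At each of the other three points, we exhibit one equation with a nonzero linear part $\ell$, and five equations of order two. Modulo $\ell$, the quadratic parts of these five are, up to sign, the Pfaffians of a matrix of ten independent linear forms. The tangent cone is then a closed subscheme of $C\times\mathbb A^{n-8}$. The latter is integral and both have dimension $n-1$, so they are equal.

*$\Upsilon$ at $P_{p_2}$.* The equation $G_2$ has linear part $u$. The equations $E_1,\dots,E_5$ have quadratic parts $\mathrm{Pf}(x,y,p_1,S-p_3I,s_1)$. Here $x_1,x_2$ are distinct Plücker coordinates, so (b) follows from (B).

*$\Upsilon$ at $P_{x_1}$.* The equation $E_1$ has linear part $p_3$. Modulo $p_3$, the quadratic parts of $E_2,E_3,G_1,G_2,G_4$ are
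$$p_1y_2+p_2s_2-p_4t_2,\qquad p_2s_1-p_4t_1-zp_1,$$
$$up_1-t_1s_2+t_2s_1,\qquad up_2+t_1y_2+t_2z,\qquad up_4+s_1y_2+s_2z.$$
In the notation of (1), the matrix is
$$(u,s_2,-t_2,y_2;\ \ -s_1,t_1,z;\ \ p_1,-p_4;\ \ p_2).$$
(This is the linear part of Takagi's matrix for the $x_1$-chart.) One of its entries is $\delta=p_1$.

*$\Pi$ at $P_{x_1}$.* The equation $F_1$ has linear part $-s_3$. Put $s_1'=s_1+c_1$ and $s_2'=s_2-b_2$, and note that $w_1=u_1+t_1$. Modulo $s_3$, the quadratic parts of $F_2,F_3,F_4,F_5,F_7$ are
$$s_1'u_2-s_2'y_2+c_0w_1,\qquad s_2w_1+a_1y_2-t_2s_1',\qquad s_2u_2+a_2y_2+t_2c_0,$$
$$a_1u_2-a_2w_1-t_2s_2',\qquad -a_2s_1'-s_2s_2'-a_1c_0.$$
The matrix is
$$(a_2,a_1,s_2,t_2;\ \ s_2',-c_0,u_2;\ \ s_1',w_1;\ \ -y_2).$$
Its last entry is the initial form of $\delta=y_1x_2-y_2$. $\square$

## 6. Proof of parts 2, 3 and 4

### Factoriality and the Gorenstein property

The set $X\cap\{x_1=x_2=0\}$ is stable. By $(*)$ and Lemma 5(b), each of its components has codimension at least $2$ in $X$. Hence, by $(*)$ again, every component of the stable divisor $D=X\cap\{\delta=0\}$ contains $P_{x_1}$.

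The associated graded ring of $\mathcal O_{X,P_{x_1}}$ is a domain. So the associated graded ring of $\mathcal O_{D,P_{x_1}}$ is its quotient by the initial form of $\delta$. By Lemma 5(a) and (B), this quotient is a domain. Therefore $\mathcal O_{D,P_{x_1}}$ is a domain, and $D$ is irreducible and generically reduced.

The scheme $\operatorname{Spec}R/(\delta)$ is CM of pure dimension $n-1$. Away from $B$, which has dimension $n-5$, it is a $\mathbb C^*$-bundle over $D$. So it is integral, and $\delta$ is a prime element. By Lemma 1 and (C), $R$ is a UFD. In particular it is normal, and by (D) it is Gorenstein.

### The resolution

The ideal of $\Sigma$ is homogeneous and Gorenstein of codimension $4$. Its minimal resolution is therefore self-dual, with Betti numbers $1,\beta_1,\beta_2,\beta_1,1$. By Lemma 2, the ideal surjects onto the Segre ideal, which needs nine generators. So $\beta_1=9$. The alternating sum of the Betti numbers is zero, so $\beta_2=16$. This proves **part 4**.

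### The general fibre

Let $\Phi\cong\mathbb P^2\times\mathbb P^2$ be the fibre given by Lemma 2. Since $X$ is CM, $B$ is smooth and $\dim\Phi=\dim X-\dim B$, the map $\rho$ is flat along $\Phi$. It is therefore smooth along $\Phi$. Being proper, it is smooth over a neighbourhood $B^\circ$ of $\rho(\Phi)$. This gives a morphism $B^\circ\to\operatorname{Hilb}(\mathbb P^8)$.

The Segre variety is linearly normal, and $H^1(\mathcal O_\Phi)=H^1(T_\Phi)=0$. The Euler sequence and the normal bundle sequence then give surjections
$$\mathfrak{gl}_9\twoheadrightarrow H^0(T_{\mathbb P^8}|_\Phi)\twoheadrightarrow H^0(\mathcal N_{\Phi/\mathbb P^8})=T_{[\Phi]}\operatorname{Hilb}(\mathbb P^8).$$
So the $\mathrm{GL}_9$-orbit of $[\Phi]$ is open in the Hilbert scheme. Its preimage is a nonempty open subset of $B$ over which all fibres are Segre varieties. This proves **part 2**.

### The variety $X$ is terminal

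Let $P$ be one of the three singular points in Lemma 5. Write $\mathcal O_{X,P}=Q/J$, where $Q$ is the regular local ring of the hypersurface defined by the equation with linear part $\ell$. The ideal $J$ is Gorenstein of height $3$. Its initial ideal is generated by the five Plücker quadrics, so $J$ has exactly five minimal generators. By (A), $J$ is generated by the Pfaffians of a skew $5\times5$ matrix with entries in the maximal ideal.

The Pfaffians of the linear parts of these entries span the Plücker quadrics. Those quadrics cannot be written in fewer than ten linear forms, because their partial derivatives span a space of dimension ten. So the ten entries have independent linear parts. They therefore define a smooth morphism from a neighbourhood of $P$ in $X$ to $C$.

Now consider the set of points of $X$ having a neighbourhood that is smooth or admits a smooth morphism to $C$. This set is open and stable, and it contains the list (2). By $(*)$, its complement is empty. By (B), $X$ is terminal.

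### The variety $\Sigma$ is terminal

Let $\widetilde\Sigma$ be the total space of $\mathcal O_X(-1)$. It is terminal because $X$ is. The natural map $\pi\colon\widetilde\Sigma\to\Sigma$ is projective and is an isomorphism over $\Sigma\setminus B$. It contracts the zero section $\Theta\cong X$, a prime divisor, onto $B$. Write
$$K_{\widetilde\Sigma}=\pi^*K_\Sigma+e\,\Theta.$$
Apply adjunction to $\Theta$ and restrict to the fibre $\Phi\subset\Theta$. Since $\mathcal O(\Theta)|_\Phi=\mathcal O_\Phi(-1)$, we get
$$\mathcal O_\Phi(-3)\cong\omega_\Phi\cong\mathcal O_\Phi(-e-1).$$
So $\Theta$ has discrepancy $e=2$.

Every other exceptional divisor over $\Sigma$ is exceptional over $\widetilde\Sigma$. Its discrepancy over $\Sigma$ is at least its discrepancy over $\widetilde\Sigma$, which is positive. Hence $\Sigma$ is terminal. This completes the proof of **part 3** and of the theorem. $\blacksquare$

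## References

[BB] A. Białynicki-Birula, *Some theorems on actions of algebraic groups*, Ann. of Math. 98 (1973), 480–497.

[BE] D. Buchsbaum and D. Eisenbud, *Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3*, Amer. J. Math. 99 (1977), 447–485.

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press, 1993.

[KM] A. Kustin and M. Miller, *Constructing big Gorenstein ideals from small ones*, J. Algebra 85 (1983), 303–322.

[M] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[P] S. Papadakis, *Type II unprojection*, J. Algebraic Geom. 15 (2006), 399–414.

[PR] S. Papadakis and M. Reid, *Kustin–Miller unprojection without complexes*, J. Algebraic Geom. 13 (2004), 563–577.

[T1] H. Takagi, *Key varieties for prime $\mathbb Q$-Fano threefolds related with $\mathbb P^2\times\mathbb P^2$-fibrations. Part II*, arXiv:2111.14328.

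[T2] H. Takagi, *Key varieties for prime $\mathbb Q$-Fano threefolds defined by Jordan algebras of cubic forms. Part II*, arXiv preprint, March 2024.

[T3] H. Takagi, *Key variety construction of Sarkisov links for prime $\mathbb Q$-Fano threefolds of codimension four associated to Type $\mathrm{II}_2$ projections*, arXiv:2604.12698.

[Tay] R. Taylor, *Type II unprojections, Fano threefolds and codimension four constructions*, PhD thesis, University of Warwick, 2020.
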